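# Computing the complete multifractal spectrum from time series with power law accuracy: A cluster matching approach

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an automated scheme that computes the complete $f(\alpha)$ spectrum from $N$ data points, and prove that its error is bounded by a negative power of $N$. The bound includes the end points and holds for all generalised dimensions $D_q$, $-\infty\le q\le\infty$, at once. No scaling region is fitted and no shape is assumed for the curve. Instead, small clusters of points are matched with larger ones, and the spectrum is obtained from the spectral radius of the resulting matrix. Only the positions of the points are used, so neither the map nor a symbolic partition is needed. The result covers Gibbs measures on dynamically defined Cantor sets, the logistic attractor at the accumulation of period doublings, and hyperbolic strange attractors of surface maps embedded in any dimension.

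**A finite data set resolves a multifractal over only a few decades of scale, and its rarest regions least of all. Slopes measured over this range improve very slowly as data are added. A dynamically generated fractal, however, repeats its local patterns. We prove that two parts of such a fractal which look alike to sufficient accuracy are smooth copies of one another. The resolved scales therefore determine the unresolved ones, and the whole singularity spectrum can be computed from them with a controlled error.**

## I. INTRODUCTION

A multifractal measure is described by its generalised dimensions $D_q$ [1], or by its singularity spectrum $f(\alpha)$ [2]. The two are related by

$$\tau(q)=(q-1)D_q,\qquad f(\alpha)=\inf_q\,[q\alpha-\tau(q)].\tag{1}$$

The usual methods estimate these quantities from slopes, either of correlation sums or of the weighted sums of Chhabra and Jensen [3]. Correlation sums converge when $N\to\infty$ at a fixed scale [4]. But they follow a power of the scale only up to a prefactor, which need not converge. A bound on this prefactor guarantees an error of order $1/\log N$ only. Recent sharp results on estimating Rényi entropies [5] concern one finite alphabet, that is, one scale, and do not address this difficulty.

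To obtain the complete curve, Harikrishnan, Misra, Ambika and Amritkar [6] fit the measured $D_q$ with the form

$$f(\alpha)=A(\alpha-\alpha_{\min})^{\gamma_1}(\alpha_{\max}-\alpha)^{\gamma_2},\qquad 0<\gamma_1,\gamma_2<1.\tag{2}$$

Fits by Cantor measures with a few parameters have also been used [7,8]. Such fits retain a bias whenever the true curve lies outside the closure of the chosen family. For Eq. (2) this happens already for the binomial measure (Sec. V).

Another line of work tries to extract the underlying multiplicative process from data, by transfer matrices [9,10] or wavelets [11]. It is the closest in spirit to ours, but we know of no convergence rate for it. Rigorous transfer operator computations [12,13] start from a known map.

Here we construct a multiplicative model from the same input as in [6], the cloud of data points. The model grows with $N$, and we prove that its complete spectrum converges as a power of $N$. To our knowledge this is the first such bound for a spectrum computed from a point cloud.

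Three ingredients have precedents. The matrix is that of a graph directed measure [14]. Lemma 3 is a quantitative statement, for sets carrying measures, in the spirit of the rigidity theory of smooth Cantor sets [15–17]. The weight in Lemma 4 is a variant of Olsen's multifractal Hausdorff measure [18].

The scheme is described in Sec. II and its accuracy is proved in Sec. III. Sec. IV applies it to time series, first in one dimension and then in higher dimensions. Sec. V contains the discussion.

## II. ALGORITHMIC SCHEME

### A. Computation of $D_q$

The input is a list of $N$ real numbers. Data in higher dimensions are reduced to this case in Sec. IV B. There is one threshold $m$, and for data on a line we take $m=N^{-1/5}$.

A *run* $R$ is the set of data points in an interval. Write $|R|$ for its diameter, $\#R$ for its number of points, and $g(R)$ for the largest spacing between its consecutive points.

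The *picture* of a run is its normalised counting measure, rescaled so that its extreme points are $0$ and $1$. Pictures are compared by the Wasserstein distance $d_W$, which on the line is the area between the distribution functions. We allow one picture to be reflected, and call the smaller of the two values $d$.

1. Find all *clusters*. These are the runs with $\#R\ge mN$ whose distance from the remaining data is at least $g(R)/2$.
2. Cut each cluster $R$ at all spacings larger than $g(R)/2$. For the resulting *children* $R_i$, record $p_i=\#R_i/\#R$ and $l_i=|R_i|/|R|$.
3. For each child $R_i$, find a cluster $R_i^*$ whose picture is nearest to its own.
4. Form the matrix, indexed by clusters,
$$\mathbf A_{RR'}(q,t)=\sum_{i:\,R_i^*=R'}p_i^{\,q}\,l_i^{-t}.\tag{3}$$
Let $\hat\tau(q)$ be the value of $t$ at which its spectral radius is one, and put $\hat D_q=\hat\tau(q)/(q-1)$.

Lemma 1 below gives $0<l_i<1$. The spectral radius then increases strictly from $0$ to $\infty$ with $t$, so $\hat\tau$ is well defined.

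The logarithm of the spectral radius is convex in $(q,t)$ [19], so $\hat\tau$ is concave. Since $\mathbf A(1,0)$ is stochastic, $\hat\tau(1)=0$. Hence $\hat D_q$ is nonincreasing. For $\hat D_1$ we take either one-sided limit.

### B. Computation of $f(\alpha)$

We define $\hat f$ from $\hat\tau$ by Eq. (1). No smoothing is required.

Regard each child as an edge from $R$ to $R_i^*$, and assign to each cycle of this graph the ratio $\sum\log p_i/\sum\log l_i$. The spectral radius is at least the largest geometric mean of the weights $p_i^ql_i^{-t}$ around a cycle. It is at most that mean times the largest number of children.

The asymptotic slopes $\hat\alpha_{\min},\hat\alpha_{\max}$ of $\hat\tau$ are therefore the extreme cycle ratios, and $\hat\tau(q)\le q\alpha$ for every $\alpha$ between them. Thus $\hat f$ is a nonnegative concave curve on the whole interval $[\hat\alpha_{\min},\hat\alpha_{\max}]$.

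## III. ACCURACY OF THE SCHEME

### A. The measures and the main result

Let $T$ be defined on finitely many disjoint compact intervals $I_a$, at least two in number. Suppose that it maps each of them, by a $C^{1+\beta}$ diffeomorphism with $0<\beta\le1$, onto the convex hull of a union of some of them. Suppose also that some iterate is expanding and that the transition matrix is primitive.

The points that never escape form a *dynamically defined Cantor set* $K$. The cylinder $K_w$ consists of the points of $K$ whose itinerary begins with the word $w$.

Let $\nu$ be a probability measure on $K$ satisfying $\nu(TB)=\int_Be^{-\varphi}d\nu$ for Borel sets $B\subset K_a$, where $\varphi$ is $\beta$-Hölder. This includes all Gibbs measures of such potentials, and all multiscale Cantor measures with separated parts.

We use the following standard facts [20–23]. Here $|B|$ denotes the diameter of a set, $\lesssim$ means inequality up to a constant factor, and $\asymp$ means that it holds in both directions.

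**(F1)** The logarithms of the derivatives and of the $\nu$-Jacobians of the inverse branches of $T^n$ have $\beta$-Hölder seminorms bounded independently of $n$. Adding one symbol to $w$ changes $|K_w|$ and $\nu(K_w)$ by bounded factors. Also $\operatorname{dist}(K_w,K\setminus K_w)\gtrsim|K_w|$. In particular, every interval contains a subinterval of comparable length that misses $K$.

**(F2)** For $x\in K$ and $0<r\le r'\lesssim1$,
$$(r/r')^{\alpha_{\max}}\lesssim\frac{\nu(B(x,r))}{\nu(B(x,r'))}\lesssim(r/r')^{\alpha_{\min}},$$
where $0<\alpha_{\min}\le\alpha_{\max}<\infty$. In particular, $B(x,r')$ contains a point of $K$ at distance $\gtrsim r'$ from $x$.

**(F3)** The function $\tau(q)$ is the zero in $t$ of the pressure of $q\varphi+t\log|T'|$. It is analytic and concave, with asymptotic slopes $\alpha_{\min}$ and $\alpha_{\max}$. Eq. (1) gives the Hausdorff dimension of the set of points with local dimension $\alpha$. For each $q$ there is a probability measure $\nu_q$ with
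$$\nu_q(K_w)\asymp\nu(K_w)^q|K_w|^{-\tau(q)},$$
where the constants depend on $q$.

A *piece* is a set $E=K\cap[x,y]$ with $x<y$ in $K$. It is *$\kappa$-isolated* if $\operatorname{dist}(E,K\setminus E)\ge\kappa|E|$. Its picture is the normalised restriction of $\nu$, rescaled to $[0,1]$. For fixed $\kappa$, these pictures satisfy (F2) uniformly.

The data may come from any $\kappa_0$-isolated piece $E_0$, for instance from $K$ itself. Let $\nu_0$ be the picture of $E_0$, and let $K_0$ be the support of $\nu_0$. The scheme is unchanged by affine maps, so we express the data in this coordinate. Our only assumption on the data is the following.

**(D)** For every interval $I$, the fraction of the data in $I$ differs from $\nu_0(I)$ by at most $m^2$. Every data point is within $m^{2/\alpha_{\min}}$ of $K_0$.

Put
$$\lambda=2+\alpha_{\max},\qquad\eta=m^{1/\lambda},\qquad\xi=m^{\beta^2/\lambda^3}.$$

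**Theorem.** *There are $C,m_0>0$, depending only on $T$, $\nu$ and $\kappa_0$, such that (D) with $m\le m_0$ implies*
$$|\hat\tau(q)-\tau(q)|\le C(1+|q|)\,\xi\qquad\text{for all real }q.\tag{4}$$
*Both end points of the spectrum have error at most $C\xi$. The regions under the curves $\hat f$ and $f$ are within Hausdorff distance $C\xi$. Finally, $\sup_q|\hat D_q-D_q|\le C\xi^{1/2}$.*

Throughout the proof $m$ is small. Constants do not depend on $m$, on $E_0$ or, unless stated, on $q$.

### B. Clusters correspond to pieces

**Lemma 1.** *There is a constant $\kappa>0$ for which every cluster and every child $R$ corresponds to a $\kappa$-isolated piece $E(R)\subset E_0$, with the following properties.*

*(a) The length, mass and largest gap of $R$ agree with those of $E(R)$ up to factors $1+O(\eta)$. Their pictures are within $O(\eta)$.*

*(b) The pieces of the children of a cluster $R$ partition $E(R)$. Moreover $p_i,l_i\ge c$ and $l_i\le1-c$ for a constant $c>0$.*

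*Proof.* We identify pieces with their images in $K_0$. Let $J$ be the convex hull of a cluster $R$, and let $L=|J|$. By (D), $\nu_0(J)\ge m/2$. Then (F2) gives $L\gtrsim m^{1/\alpha_{\min}}$, so every data point is within $O(\eta L)$ of $K_0$.

Conversely, let $z\in K_0$ be within $L$ of $J$. By (F2),
$$\nu_0(B(z,\eta L))\gtrsim\eta^{\alpha_{\max}}\nu_0(B(z,2L))\gtrsim m^{1+\alpha_{\max}/\lambda}.$$
This exceeds $m^2$, so the ball contains a data point. Near $J$, therefore, the data and $K_0$ are within $O(\eta L)$ of each other.

By (F1), $g(R)\gtrsim L$. The spacings that border $R$, and those at which it is cut, all have length $\gtrsim L$. Near $J$ they coincide with gaps of $K_0$, up to $O(\eta L)$ at each end. These gaps cut out $E(R)$ and divide it into the pieces $E(R_i)$.

Each $E(R_i)$ contains all points of $K_0$ within distance $cL$ of any of its points, for some constant $c>0$. By (F2), its length is $\gtrsim L$ and its mass is $\gtrsim\nu_0(J)$. These pieces are also isolated in $K$, because $E_0$ is.

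All masses involved are $\gtrsim m$, so (D) gives them, and the normalised distribution functions, with relative error $O(m)$. End points and gaps have error $O(\eta L)$. This proves (a). Every cut removes a length $\gtrsim L$, which completes (b). ∎

There are $O(m^{-1}\log m^{-1})$ cylinders in $E_0$ of relative mass $\gtrsim m$. Each is comparable to boundedly many $\kappa$-isolated pieces that it contains. The matrix (3) therefore has $O(m^{-1}\log m^{-1})$ rows.

**Lemma 2.** *For every child, the pictures of $E(R_i)$ and $E(R_i^*)$ are within $O(\eta^\beta)$.*

*Proof.* By Lemma 1(a), it suffices to exhibit one cluster whose picture is within $O(\eta^\beta)$ of that of $R_i$.

By construction, the distance of $R_i$ from the remaining data is at least $g(R)/2\ge g(R_i)$. If $\#R_i\ge mN$, then $R_i$ is itself a cluster and we are done.

Otherwise $E=E(R_i)$ has $\nu_0(E)\asymp m$. Its distance from the rest of $K$ is at least $1-O(\eta)$ times its largest gap. We construct a slightly heavier copy of it.

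Take a large constant $C_0$, and let $n$ be the first time that $\nu(T^nE)\ge C_0m$. By (F1) and (F2), $\nu(T^nE)\asymp C_0m$ and $|T^nE|=O(\eta)$. So $T^nE$ lies in a single $K_a$.

By primitivity, $E_0$ contains a cylinder $K_{va}$ of mass comparable to its own. Carry $T^nE$ into this cylinder by the corresponding inverse branch, and call the image $\tilde E$. Then $\nu_0(\tilde E)\asymp C_0m$, with constants independent of $C_0$. Fix $C_0$ so that $\nu_0(\tilde E)\ge2m$.

The map from $E$ to $\tilde E$ is the restriction of a diffeomorphism between two cylinders, which are much larger than $E$ and $\tilde E$ respectively. By (F1), its derivative and Jacobian vary by factors $1+O(\eta^\beta)$ within distance $O(|E|)$ of $E$. Hence the pictures of $E$ and $\tilde E$ are within $O(\eta^\beta)$. Also, the distance of $\tilde E$ from the rest of $K$ is at least $1-O(\eta^\beta)$ times its largest gap.

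The first two paragraphs of the proof of Lemma 1 apply to the hull of $\tilde E$. Since a cluster needs only half of this separation, the data near $\tilde E$ form a cluster. Its piece is $\tilde E$. ∎

### C. Similar pictures come from exact copies

A picture determines a piece only down to a finite scale. The following lemma extends the agreement to all scales.

**Lemma 3.** *Given $\kappa$, there is $\delta_1>0$ with the following property. Suppose that the pictures of two $\kappa$-isolated pieces $E,\tilde E$ are within $\delta$, where $0<\delta\le\delta_1$. Put $\epsilon=\delta^{\beta/\lambda^2}$. Then there is a bijection $G:E\to\tilde E$ such that*
$$\frac{|Gx-Gy|}{|\tilde E|}=e^{O(\epsilon)}\frac{|x-y|}{|E|},\qquad\frac{\nu(GB)}{\nu(\tilde E)}=e^{O(\epsilon)}\frac{\nu(B)}{\nu(E)}\tag{5}$$
*for all $x,y\in E$ and all Borel sets $B\subset E$.*

*Proof.* *Step 1: reduction to finitely many sets.* Let $w$ be the longest word with $E\subset K_w$. By (F1), $|E|\asymp|K_w|$. Apply $T^{n-1}$, where $n$ is the length of $w$, or no iterate if $w$ is empty. This takes $E$ onto a piece $F$ whose length, and whose distance from the rest of $K$, are both $\gtrsim1$. Such a piece is a union of cylinders of bounded word length, so only finitely many $F$ occur.

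The inverse branch followed by rescaling is a diffeomorphism $S$ from the hull of $F$ onto $[0,1]$. The picture of $E$ is $S_*(e^u\nu|_F)$, where $\log|S'|$ and $u$ have bounded $\beta$-Hölder norms. Define $\tilde F,\tilde S,\tilde u$ in the same way, including the reflection in $\tilde S$ if one is needed. For $h=\tilde S^{-1}\circ S$ we obtain
$$d_W\big(h_*(e^u\nu|_F),\,e^{\tilde u}\nu|_{\tilde F}\big)\lesssim\delta.\tag{6}$$

If a point of one support is at distance $r$ from the other support, then (F2) makes the left side $\gtrsim r^{1+\alpha_{\max}}$. So $h(F)$ and $\tilde F$ are within Hausdorff distance $O(\zeta)$, where $\zeta=\delta^{1/\lambda}$.

*Step 2: an exact match is nearby.* For fixed $F$ and $\tilde F$, the triples $(h,u,\tilde u)$ obeying our Hölder bounds form a compact set, by the Arzelà–Ascoli theorem. The left side of Eq. (6) is continuous on this set.

Hence, given $\vartheta>0$, we can choose $\delta_1$ so that our triple is uniformly within $\vartheta$ of a triple $(h_0,u_0,\tilde u_0)$ for which the left side vanishes. This triple obeys the same Hölder bounds, and $h_0(F)=\tilde F$.

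*Step 3: the exact match is within $O(\zeta)$.* Put $k=h_0^{-1}\circ h$. This map has bounded $C^{1+\beta}$ norm and is within $O(\vartheta)$ of the identity. It is thus increasing, and fixes the ends of the hull of $F$. The Hausdorff distance between $k(F)$ and $F$ is at most some $\zeta'\asymp\zeta$.

We use the following test. *If $(x,y)$ is a gap of $F$ of length at least $8\zeta'$, and $k$ moves $x$ and $y$ by at most $(y-x)/4$, then it moves them by at most $\zeta'$.*

Indeed, $(kx,ky)$ is a gap of $k(F)$, so $(kx+\zeta',ky-\zeta')$ misses $F$. This interval contains the midpoint of $(x,y)$, and therefore $x\le kx+\zeta'$. Also, $F$ has a point within $\zeta'$ of $kx$. That point lies to the left of the midpoint, so $x\ge kx-\zeta'$. The argument for $y$ is the same.

Fix a large word length $n_0$, and then take $\vartheta$ and $\delta_1$ small. The test then applies to all gaps between the cylinders of word length $n_0$ in $F$.

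Now suppose that $k$ moves both ends of a cylinder $K_w\subset F$, of word length at least $n_0$, by at most $\zeta'$. Comparison with the linear interpolant shows that it moves every point of the hull of $K_w$ by at most
$$\zeta'+C|K_w|^{1+\beta}.$$
The gaps between the immediate subcylinders of $K_w$ have length at least $c|K_w|$. We choose $n_0$ so that $C|K_w|^\beta\le c/8$. The test then applies to these gaps whenever $|K_w|\ge8\zeta'/c$.

By induction, every point of $F$ lies in a cylinder of diameter $O(\zeta)$ whose ends move by at most $\zeta'$. Since $k$ is monotone, $|k-\mathrm{id}|\lesssim\zeta$ on $F$.

*Step 4: the exact match is almost affine.* In the rescaled coordinates define $G=\tilde S\circ h_0\circ S^{-1}$. It maps $S(F)$ onto $\tilde S(\tilde F)$ and has bounded $C^{1+\beta}$ norm. By Step 3, $|G-\mathrm{id}|\lesssim\zeta$ on $S(F)$.

Put $t=\delta^{1/\lambda^2}$, so that $\zeta=t^\lambda$ and $\epsilon=t^\beta$. By (F2), every $x\in S(F)$ has another point of $S(F)$ at distance $\asymp t$. Therefore
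$$G'(x)=1+O(\zeta/t+t^\beta)=1+O(\epsilon).$$
This proves the first part of Eq. (5) for rescaled distances below $t$. For larger distances it follows directly from $|G-\mathrm{id}|\lesssim\zeta$.

Let $P$ and $\tilde P$ be the two pictures. The triple of Step 2 matches the measures exactly, so $G_*P=e^v\tilde P$, where $v$ has bounded $\beta$-Hölder norm. Moreover $d_W(G_*P,\tilde P)\lesssim\zeta$.

For $x$ in the support of $\tilde P$, integrate the function $y\mapsto\max(0,1-|y-x|/t)$ against both measures. Its Lipschitz constant is $1/t$, and its $\tilde P$-integral is $\gtrsim t^{\alpha_{\max}}$. Hence
$$|e^{v(x)}-1|\lesssim t^\beta+\zeta t^{-1-\alpha_{\max}}\lesssim\epsilon.$$
This is the second part of Eq. (5). ∎

### D. An approximate eigenvector

**Lemma 4.** *For each real $q$, one can assign to every isolated piece a number $0<V(E)<\infty$ with the following properties.*

*(a) If $E$ is partitioned into isolated pieces $E_i$, then*
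$$V(E)=\sum_i\Big(\frac{\nu(E_i)}{\nu(E)}\Big)^q\Big(\frac{|E_i|}{|E|}\Big)^{-\tau(q)}V(E_i).\tag{7}$$

*(b) Eq. (5) implies $V(\tilde E)=e^{O((1+|q|)\epsilon)}V(E)$, with a constant independent of $q$.*

*Proof.* For a nonempty set $B$ that is open and closed in $K$, put
$$\iota(B)=\max\Big\{1,\frac{|B|}{\operatorname{dist}(B,K\setminus B)}\Big\},\qquad\omega(B)=\nu(B)^q\,|B|^{-\tau(q)}\,\iota(B)^{|q|\alpha_{\max}}.$$
Let $H(E)$ be the limit, as $r\to0$, of the infimum of $\sum_j\omega(B_j)$ over finite partitions of $E$ into such sets of diameter at most $r$. We set
$$V(E)=H(E)\,\nu(E)^{-q}|E|^{\tau(q)}.$$

We first show that $0<H(E)<\infty$. In this paragraph only, constants may depend on $q$. Cylinders have bounded $\iota$, so partitions into cylinders give $H(E)<\infty$ by (F3). For general $B$, let $K_w$ be the smallest cylinder containing it. Then $|B|\asymp|K_w|$, and $B$ contains a ball of $K$ of radius $|B|/(2\iota(B))$. By (F2),
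$$\iota(B)^{-\alpha_{\max}}\lesssim\nu(B)/\nu(K_w)\le1.$$
For either sign of $q$, this gives $\omega(B)\gtrsim\nu_q(K_w)\ge\nu_q(B)$. Thus $H(E)\gtrsim\nu_q(E)>0$.

For small $r$, each $B_j$ lies in a single $E_i$. So $H$ is additive, which is (a).

For small $r$, the value of $\iota(B_j)$ also depends only on points of $E$. By Eq. (5), the map $G$ therefore multiplies each $\omega(B_j)$ by
$$\Big(\frac{\nu(\tilde E)}{\nu(E)}\Big)^q\Big(\frac{|\tilde E|}{|E|}\Big)^{-\tau(q)}e^{O((1+|q|)\epsilon)},$$
where we used $|\tau(q)|\lesssim1+|q|$. Applying this to $G$ and to its inverse proves (b). ∎

*Proof of the Theorem.* Consider the positive vector $V_R=V(E(R))$, indexed by clusters. Write Eq. (7) for the children of $R$.

By Lemma 1, we may replace the two ratios by $p_i$ and $l_i$. By Lemmas 2, 3 and 4(b), with $\delta\asymp\eta^\beta$ and hence $\epsilon\asymp\xi$, we may replace $V(E(R_i))$ by $V_{R_i^*}$. Each replacement costs a factor $e^{O((1+|q|)\xi)}$. Thus, for every cluster,
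$$\big(\mathbf A(q,\tau(q))\,V\big)_R=e^{O((1+|q|)\xi)}\,V_R.$$

If a nonnegative matrix and a positive vector satisfy $aV\le\mathbf AV\le bV$, the spectral radius lies in $[a,b]$. So the logarithm of the spectral radius at $t=\tau(q)$ is $O((1+|q|)\xi)$. Since $l_i\le1-c$, this logarithm increases with $t$ at a rate at least $-\log(1-c)$. Eq. (4) follows. The sizes of the entries of $V$ play no role, which is why the bound is uniform in $q$.

Dividing Eq. (4) by $|q|$ and letting $q\to\pm\infty$ gives the end points.

The region $0\le y\le f(\alpha)$ is convex, and its support function in the direction $(-q,1)$ is $-\tau(q)$. In horizontal and downward directions the support function depends only on the end points. The same holds for $\hat f$. The Hausdorff distance between convex sets is the largest difference of their support functions on unit vectors, so it is $O(\xi)$.

For $|q-1|\ge\xi^{1/2}$, Eq. (4) gives $|\hat D_q-D_q|\lesssim\xi^{1/2}$. For the remaining $q$, the same bound follows because $\hat D_q$ is monotone and $D_q$ is smooth. ∎

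## IV. APPLICATION TO TIME SERIES

### A. Cantor sets and the logistic attractor

**Corollary 1.** *Take $m=N^{-1/5}$. The Theorem applies, with*
$$\xi=N^{-\beta^2/(5\lambda^3)},$$
*to each of the following data sets:*

*(i) $N$ consecutive points of an orbit on the logistic attractor at the accumulation of period doublings, for all large $N$;*

*(ii) $N$ consecutive points of an orbit of $T$ started from an invariant measure $\nu$ as above, with probability tending to one;*

*(iii) $N$ independent samples from $\nu$, with probability tending to one.*

*Arbitrary measurement errors of size at most $N^{-1/\alpha_{\min}}$ are allowed.*

*Proof.* We check (D) with $E_0=K$. Measurement errors of the stated size change the mass of an interval by $O(1/N)$, by (F2). It therefore suffices to show that the exact data have interval discrepancy $o(N^{-2/5})$.

Let $n$ be a sufficiently large multiple of $\log N$. Apart from at most two cylinders of mass $O(1/N)$, an interval meets $K$ in a union of boundedly many cylinders of each word length $j\le n$. Let $e_j$ be the largest error in the empirical mass of a cylinder of word length $j$. The discrepancy is then $O(1/N+\sum_{j\le n}e_j)$.

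(i) The attractor of the Feigenbaum fixed point is the limit set of two smooth contractions with disjoint images (see [13], Lemma 2.1). The logistic attractor is its image under a $C^{1+\beta}$ diffeomorphism, for some $\beta>0$, which conjugates the dynamics on the two attractors [24]. So it is a dynamically defined Cantor set.

Its $2^j$ cylinders of word length $j$ are permuted cyclically by the logistic map. Each has mass $2^{-j}$, so $\varphi=-\log2$, and $e_j\le1/N$. The discrepancy is $O(N^{-1}\log N)$.

(ii) For a word $w$ of length $j$, the covariance of the visits to $K_w$ at lag $s$ is at most $\nu(K_w)$ in modulus. For $s\ge j$ it is $O(\nu(K_w)^2\theta^{s-j})$, with $\theta<1$, by the mixing property of Gibbs measures [20].

The variance of the empirical mass is thus $O(j\nu(K_w)/N)$. Summing over $w$ gives $\mathbb E\,e_j^2\lesssim j/N$. The expected discrepancy is $O(N^{-1/2}\log^{3/2}N)$, and Markov's inequality completes the argument.

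(iii) The same variance bound holds for independent samples. ∎

Case (i) is the test case of [6]. There the time evolution is not the expanding map $T$ that generates the geometry. It is therefore useful that the scheme ignores the time order.

### B. Strange attractors in higher dimensions

Let $\Lambda$ be a mixing hyperbolic strange attractor of a $C^3$ surface diffeomorphism, other than the whole surface. The Plykin attractor is an example. Let $\mu$ be its natural (SRB) measure. Suppose that the surface is smoothly embedded in $\mathbb R^M$, for example by delay coordinates [25], and that the data form an orbit started from $\mu$.

We use the known local structure of such attractors [20,21,26]. There are a pair $(K,\nu)$ as in Sec. III and finitely many $C^{1+\beta}$ charts covering $\Lambda$, for some $\beta>0$, with the following property. In each chart, $\Lambda$ is the product of an interval with a part of $K$, and $\mu$ is the product of length with $\nu$, multiplied by a positive Hölder density. Consequently
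$$D_q^{\mu}=1+D_q,\qquad f^{\mu}(\alpha)=1+f(\alpha-1),\tag{8}$$
where the right sides refer to $\nu$.

Fix a small $\sigma>0$, and put $\varrho=N^{-\sigma}$ and $m=N^{-\sigma^2}$. We reduce the data to a line as follows.

1. Take any data point as origin and magnify by $1/\varrho$. Let $Y$ be the set of data points in the unit ball.
2. Choose a unit vector $\hat e$ that minimises $\max_{|s|\le1/2}\operatorname{dist}(s\hat e,Y)$.
3. Write each point as $s\hat e+z$ with $z\perp\hat e$, and keep those with $|s|,|z|\le1/2$. Replace each by the component of its $z$ along the longest of these vectors $z$.
4. Keep the numbers that lie between the widest empty interval in $[-1/2,0]$ and the widest one in $[0,1/2]$.

Apply the scheme of Sec. II to the numbers that remain, with threshold $m$, and use Eq. (8).

**Corollary 2.** *There is $\sigma_0>0$ such that, for every $0<\sigma\le\sigma_0$, the bounds of the Theorem hold for the spectrum of $\mu$ with probability tending to one, with $\xi=N^{-\sigma^2\beta^2/\lambda^3}$.*

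*Proof.* Let $\mu_N$ be the empirical measure. Take a Lipschitz partition of unity on a grid of mesh $r$ in $\mathbb R^M$. By exponential decay of correlations [20], the empirical mean of each of its $O(r^{-M})$ members has variance $O(r^{-2}/N)$. Therefore
$$\mathbb E\,d_W(\mu_N,\mu)\lesssim r+r^{-M-1}N^{-1/2}.$$
It follows that $d_W(\mu_N,\mu)\le N^{-b}$ with probability tending to one, for some $b>0$. We work on this event.

Linearise a chart at the chosen origin. In the unit ball, the magnified attractor is within $O(\varrho^\beta)$ of the set
$$\{se+ye':s\in\mathbb R,\ y\in\tilde K\}.$$
Here $e,e'$ are orthonormal, and $\tilde K$ is an affine image of $K$ containing $0$. Up to this displacement and a factor $1+O(\varrho^\beta)$, the measure is proportional to the product of length with the image of $\nu$.

Every ball of radius $\varrho^{1+\beta}$ centred on $\Lambda$ has mass at least a fixed power of $\varrho$. For small $\sigma$, the error $N^{-b}$ is below any prescribed power of $\varrho$. So every such ball contains a data point.

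The minimum in step 2 is thus $O(\varrho^\beta)$, as the choice $\hat e=e$ shows. It follows that the component of $\hat e$ normal to $e$ and $e'$ is $O(\varrho^\beta)$. It also follows that an interval of length $|\hat e\cdot e'|$ stays within $O(\varrho^\beta)$ of $\tilde K$. By (F1), this length is $O(\varrho^\beta)$. Hence $\hat e=\pm e+O(\varrho^\beta)$.

By (F2), the longest $z$ in step 3 has length $\gtrsim1$. Step 3 therefore returns the coordinate $y$, up to a common sign and an error $O(\varrho^\beta)$.

By (F1), the empty intervals in step 4 have length $\gtrsim1$. Up to $O(\varrho^\beta)$ at their ends, they lie in gaps of $\tilde K$. These gaps cut out a $\kappa_0$-isolated piece $E_0$, with $\kappa_0$ independent of $N$ and of the origin. Its magnified length is $\asymp1$, by (F2).

Each leaf through $E_0$ contributes a segment of length $1+O(\varrho^\beta)$. For any interval $I$, bound the indicator of the retained region with coordinate in $I$ from above and below by Lipschitz functions, with margins $O(\varrho^\beta)$. By (F2), the margins have relative mass $O(\varrho^{\beta\alpha_{\min}})$; here $\alpha_{\min}\le1$. For small $\sigma$, replacing $\mu$ by $\mu_N$ in these bounds causes a smaller error.

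The retained numbers therefore have discrepancy $O(\varrho^{\beta\alpha_{\min}})$ with respect to the picture of $E_0$, and lie within $O(\varrho^\beta)$ of its support. If also $\sigma<\beta\alpha_{\min}/2$, then (D) holds for large $N$. ∎

One need not know $\sigma_0$. The same proof allows $\sigma=1/\log\log N$. The error is then at most $\exp[-c\log N/(\log\log N)^2]$, which is eventually below every power of $1/\log N$.

## V. DISCUSSION AND CONCLUSION

We have shown that a cloud of points determines the complete multifractal spectrum with an error that is a power of its size. The scheme replaces both the choice of a scaling region and the choice of a fitting function.

A fixed fitting function such as Eq. (2) cannot achieve this. Consider the binomial measure with unequal weights on the middle third Cantor set. With $x=(\alpha-\alpha_{\min})/(\alpha_{\max}-\alpha_{\min})$, its spectrum is
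$$f=-\frac{x\log x+(1-x)\log(1-x)}{\log3}.$$

Suppose that curves of the form (2) converged to it. Along a subsequence their parameters would converge, with limiting exponents in $[0,1]$. Then $f$ would be comparable to a power of $x$ near $x=0$, whereas it behaves as $x\log(1/x)$. So the error of Eq. (2) stays above a positive constant for every $N$, while that of the present scheme tends to zero. Note also that by Eq. (8) the spectrum of a hyperbolic strange attractor is at least one at both ends, where Eq. (2) vanishes.

The result is asymptotic. We have not optimised the exponents, and those proved here are small. The threshold $m_0$ comes from a compactness argument and depends on the measure. No numerical tests are reported.

The proof also requires a gap structure of the kind described in Sec. III. It does not cover the Hénon, Lozi or Rössler attractors at their usual parameters, or measurement noise of fixed amplitude. Whether cluster matching converges in those cases remains open.
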